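\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\Zb}{\overline Z}
\newcommand{\Xb}{\overline X}
\newcommand{\Gb}{\overline G}
\newcommand{\lb}{\overline\lambda}
\newcommand{\dd}{\mathrm d}

\title[Uniform in time approximation of PDMPs]{Uniform in time error bounds of arbitrary order for approximations of Piecewise Deterministic Markov Processes}
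\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertazzi, Bierkens and Dobson proved that first order discretisations of a geometrically ergodic piecewise deterministic Markov process (PDMP) have a weak error of order $\delta$, the step size, uniformly in time. Their result requires the Lyapunov function of the PDMP to have bounded expectation along the discretisation. They conjectured that this holds for the Zig-Zag sampler in every dimension and for the Bouncy Particle Sampler. We show that both conjectures are false, already for the standard Gaussian target. We then prove uniform in time bounds by another route. For both samplers, in any dimension and with no assumption on moments, the scheme of order $p$ has error $O(\delta^p)$ in weighted total variation at all times. The order is optimal, and so is the growth allowed for the weights. For the Zig-Zag sampler we also obtain uniform in time bounds of first order for the fully discrete scheme and, when the rates are smooth, of second order for the splitting scheme.
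\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Piecewise Deterministic Markov Process (PDMP) \cite{Davis} follows an ordinary differential equation and jumps at random event times. The Zig-Zag sampler (ZZS) \cite{ZZ} and the Bouncy Particle Sampler (BPS) \cite{BPS} are PDMPs designed to sample from a density proportional to $e^{-\psi}$ on $\R^d$. Their event times are often hard to simulate. For this reason Bertazzi, Bierkens and Dobson \cite{BBD} introduced schemes with a step size $\delta$, in which the switching rates are approximated and at most $p$ events occur in each step.

For sampling, the error that matters is the one at large times. In \cite{BBD} the scheme of order $p$ is shown to have error $O(\delta^p)$ in total variation on a finite horizon (Theorem 4.17 there). A bound that is uniform in time is proved for $p=1$ (Theorem 4.24), assuming that a Lyapunov function $\Gb$ of the PDMP, multiplied by powers of the rates, has bounded expectation along the scheme. For the two samplers $\Gb$ grows like $e^{\alpha\psi}$. The assumption was verified for the one-dimensional ZZS with constant step size. It was conjectured for the ZZS in general (Conjecture 5.15) and for the BPS (Example 5.17).

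We show in Theorem~\ref{thm:false} that these conjectures are false. Far from the mode, the only event of a step can be taken by a switch that does not turn the particle round, and this has only polynomially small probability. For a Gaussian target the scheme therefore climbs for $n$ steps with probability $e^{-O(n\log n)}$, while $\Gb$ grows like $e^{cn^2}$.

The error is nevertheless small at all times. A PDMP started at $z$ reaches equilibrium in a time of order $\log\Gb(z)$, so a local error made at $z$ is remembered only for that long. This gives Theorem~\ref{thm:general}, a uniform in time bound of any order $p$ which asks only for moments of $\log\Gb$. For the two samplers we prove these moment bounds and obtain our main result, Theorem~\ref{thm:main}. In particular, for all small $\delta$,
\[
\sup_{n\ge0}\|\Pb_{t_n}(z,\cdot)-\cP_{t_n}(z,\cdot)\|_{TV}\le C(z)\,\delta^p ,
\]
where $\Pb_{t_n}$ and $\cP_{t_n}$ are the laws of the scheme and of the sampler. For the ZZS the hypotheses on the target are those under which geometric ergodicity is proved in \cite{BRZ}, and canonical rates are allowed. The bound holds with weights, which for a Gaussian target include every $e^{a|x|}$. Theorem~\ref{thm:false} shows that no superlinear exponent can be allowed in general. Theorem~\ref{thm:discrete} treats the fully discrete and splitting schemes for the ZZS.

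Throughout, the flow and the jump kernels are simulated exactly, and we do not track how constants depend on the dimension. For the BPS we take velocities on the sphere and a potential with bounded Hessian.

\subsection*{Related works}
The closest work after \cite{BBD} is by Bertazzi, Dobson and Monmarch\'e \cite{BDM}. They prove that splitting schemes have weak order two on a finite horizon. They also give conditions for the geometric ergodicity of these schemes and a formal expansion of their invariant measures. We are not aware of an earlier uniform in time bound of order higher than one for the schemes of \cite{BBD,BDM}, or of an unconditional one for the schemes of \cite{BBD} applied to the ZZS with $d>1$. General criteria for uniform in time convergence \cite{CDO,SS} and perturbation bounds for Markov chains \cite{RS} take the stability of the approximation as a hypothesis. Stability is the main difficulty here.

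Several of our tools are known. The telescoping identity \eqref{eq:telescope} goes back to \cite{TT} and is used in \cite{CDO,BBD}. Lemma~\ref{lem:local} is a weighted form of the local estimate behind \cite[Theorem 4.17]{BBD}. Lemma~\ref{lem:diff} adapts the variation of constants argument of \cite[Theorem 5.13]{BBD}. The passage from a subgeometric drift to moment bounds is in the spirit of \cite{PR,DFMS}, and Appendix~\ref{app:cor} uses the argument of the zero--two law \cite{Der}. Results of \cite{BBD} are numbered as in the arXiv version.

\subsection*{Organisation of the paper}
Sections~\ref{sec:notation} and~\ref{sec:alg} fix the notation and the schemes. Section~\ref{sec:main} states the assumptions and results, and Section~\ref{sec:ex} gives examples. The four theorems are proved in Sections~\ref{sec:pgeneral}--\ref{sec:pfalse}. Two auxiliary proofs are given in the appendices.

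\section{Notation}\label{sec:notation}

A mesh is a sequence $0=t_0<t_1<\dots$ with $t_n\to\infty$ and $\delta_k=t_k-t_{k-1}\le1$. We write $\cP_t$ for the semigroup of the PDMP $Z_t$, and $\Pb_{t_n}(z,\cdot)$ for the law of the approximation $\Zb_{t_n}$ started at $z$. For a signed measure $\nu$ and a function $U\ge1$ let $\|\nu\|_U=\sup_{|f|\le U}|\nu(f)|=|\nu|(U)$. The case $U=1$ is $\|\nu\|_{TV}$. We write $a_\pm=\max(\pm a,0)$. Constants $C$ may change from line to line, and unless stated otherwise they do not depend on the mesh, the time or the initial state.

Since $\delta_k\le1$, comparison with integrals gives
\begin{equation}\label{eq:sums}
\sum_{k=1}^n\frac{\delta_k}{(1+t_n-t_k)^2}\le C,\qquad
\sum_{k=1}^n\frac{\delta_k}{(1+t_n-t_k)^2(1+t_{k-1})^2}\le\frac{C}{(1+t_n)^2}.
\end{equation}

For a function of $z=(x,v)$ let $D_hf(x,v)=f(x+h,v)-f(x,v)$. We denote by $\|f\|_{r,U}$ the smallest $A$ such that
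\[
|D_{h_1}\cdots D_{h_j}f(x,v)|\le A\,|h_1|\cdots|h_j|\,U(x)\qquad\text{for all }0\le j\le r,\ |h_i|\le1 .
\]

\section{Algorithms}\label{sec:alg}

We consider a non-explosive PDMP on a space $E$ with flow $\varphi_t$, switching rates $\lambda_1,\dots,\lambda_m$ and jump kernels $Q_1,\dots,Q_m$. The jump part of its generator is $Jf=\sum_i\lambda_i(Q_if-f)$. For $0\le s\le\delta$, let $\lb_i(z,s;\delta,q)\ge0$ be an approximation of order $q$ of $\lambda_i(\varphi_s(z))$. The \emph{frozen rates} are $\lb_i(z,s;\delta,1)=\lambda_i(z)$.

\subsection{The schemes}
Fix a step size $\delta$. We define kernels $\cK^q_t$ for $t\le\delta$ by recursion on $q$. The kernel $\cK^0_t$ follows the flow for time $t$. For $q\ge1$, a draw from $\cK^q_t(z,\cdot)$ is obtained as follows.
\begin{enumerate}
\item Draw the first point $(\tau,I)$ of a Poisson process on $[0,t]\times\{1,\dots,m\}$ with intensity $\lb_i(z,s;\delta,q)$. If there is no point, return $\varphi_t(z)$.
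\item Otherwise draw $y\sim Q_I(\varphi_\tau(z),\cdot)$ and return a draw from $\cK^{q-1}_{t-\tau}(y,\cdot)$.
\end{enumerate}
One step of the \emph{partially discrete (PD) scheme of order $p$} is $\cK^p_\delta$ \cite[Algorithms 3 and 5]{BBD}.

The \emph{fully discrete (FD) scheme} \cite[Algorithm 2]{BBD} draws $(\tau,I)$ as for $\cK^1_\delta$ but postpones the jump to the end of the step. If there is an event, it returns a draw from $Q_I(\varphi_\delta(z),\cdot)$.

The \emph{splitting scheme} \cite{BDM} has kernel $\cT_{\delta/2}e^{\delta J}\cT_{\delta/2}$, where $\cT_sf=f\circ\varphi_s$. Our results also hold if its pure jump part is stopped after two jumps.

\subsection{Examples}
In both samplers $z=(x,v)$ and $\varphi_t(x,v)=(x+tv,v)$, and jumps change only the velocity. The invariant measure $\mu$ is the product of the density proportional to $e^{-\psi}$ and the uniform law on velocities.

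\begin{example}[ZZS]
Here $v\in\{-1,1\}^d$, and an event of type $i\le d$ replaces $v$ by $R_iv$, in which the sign of $v_i$ is flipped. The rates are $\lambda_i=(v_i\partial_i\psi(x))_++\gamma_i(x,v)$, where the excess rate $\gamma_i\ge0$ is continuous and does not depend on $v_i$. The rates are \emph{canonical} if $\gamma_i=0$.
\end{example}

\begin{example}[BPS]
Here $v\in\mathbb S^{d-1}$ with $d\ge2$. At rate $\lambda_1=\langle v,\nabla\psi(x)\rangle_+$ the velocity \emph{bounces}, that is, it is reflected in the hyperplane orthogonal to $\nabla\psi(x)$. At a constant rate $\lambda_2=\lambda_r>0$ it is \emph{refreshed} from the uniform law $\sigma$.
\end{example}

\section{Main results}\label{sec:main}

\subsection{Error bounds for a general PDMP}
The assumptions are expressed through a measurable function $W:E\to[1,\infty)$, which plays the role of the logarithm of a Lyapunov function.

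\begin{assumption}\label{ass:erg}
There are an invariant probability measure $\mu$ and constants $C_0,\omega>0$ such that $\|\cP_t(z,\cdot)-\mu\|_{TV}\le C_0e^{C_0W(z)-\omega t}$ for all $z$ and $t$.
\end{assumption}

\begin{assumption}\label{ass:acc}
There are $K,\kappa\ge0$ such that for all $z$, $i$, $0\le s\le\delta\le1$ and $1\le q\le p$,
\[
\lambda_i(\varphi_s(z))\le KW(z)^\kappa,\qquad |\lb_i(z,s;\delta,q)-\lambda_i(\varphi_s(z))|\le K\delta^qW(z)^\kappa .
\]
\end{assumption}

\begin{assumption}\label{ass:weight}
The weight $G:E\to[1,\infty)$ satisfies $\sup_t\cP_t(G^2)\le CG^2W^2$. For each $k\ge0$, the function $U=GW^k$ satisfies $U\circ\varphi_s+Q_iU+\cP_sU\le C_kU$ for all $s\le1$ and all $i$.
\end{assumption}

\begin{theorem}\label{thm:general}
Suppose Assumptions~\ref{ass:erg}--\ref{ass:weight} hold. Let $\ell\ge2$ and $b=\ell+1+(p+1)\kappa$. Then the PD scheme of order $p$ satisfies, for every mesh, $n$ and $z$,
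\[
\|\Pb_{t_n}(z,\cdot)-\cP_{t_n}(z,\cdot)\|_G\le C\sum_{k=1}^n\frac{\delta_k^{p+1}}{(1+t_n-t_k)^{\ell}}\,\E_z\big[(GW^b)(\Zb_{t_{k-1}})\big].
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pgeneral}.\end{proof}

\begin{note}
Suppose $\|\cP_t(z,\cdot)-\mu\|_{\Gb}\le Ce^{-\omega t}\Gb(z)$, as in \cite{BBD}, and take $W=1+\log\Gb$. Then Assumption~\ref{ass:erg} holds, and $\cP_tW^k\le C_kW^k$ by Jensen's inequality. With $G=1$, Theorem~\ref{thm:general} therefore needs only a moment of $\log\Gb$ along the scheme.
\end{note}

\begin{note}
For a general PDMP the moments cannot be dropped. Let $E=[0,\infty)$ and $\varphi_t(z)=z+t$. Let the process be reset to $0$ at rate $1$, and add events at rate $z^2$ which leave the state unchanged. With exact rates, the three assumptions hold for $W=1+z$ and $G=1$.

A step from $z$ contains no reset with probability at least $\max\{e^{-\delta},(z^2/(1+z^2))^p\}$. The product of these bounds over $z=0,\delta,2\delta,\dots$ is positive. So from every state the scheme has probability bounded below of never being reset. Hence $\Zb_{t_n}\to\infty$ almost surely, and the total variation error tends to $2$.
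\end{note}

\subsection{Error bounds for the ZZS and the BPS}
We add a constant to the potential so that $\psi\ge1$, and take $W=\psi$.

\begin{assumption}\label{ass:pot}
\leavevmode
\begin{enumerate}
\item[(a)] For the ZZS, the $\gamma_i$ are bounded, $\psi\in\mathcal C^3$ has a nondegenerate local minimum, and
\begin{equation}\label{eq:growth}
\lim_{|x|\to\infty}\frac{\max(1,\|\nabla^2\psi(x)\|)}{|\nabla\psi(x)|}=0,\qquad\lim_{|x|\to\infty}\frac{|\nabla\psi(x)|}{\psi(x)}=0 .
\end{equation}
\item[(b)] For the BPS, $\psi\in\mathcal C^2$, $L:=\sup\|\nabla^2\psi\|<\infty$, and $|\nabla\psi(x)|\to\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{assumption}

Condition \eqref{eq:growth} also holds in case (b), because $|\nabla\psi|^2\le2L\psi$. It implies $|\nabla\psi|+\|\nabla^2\psi\|\le C\psi$. It also implies $|x|\le C\psi(x)$, as one sees by following the gradient flow from $x$ into a compact set outside which $|\nabla\psi|\ge1$. Finally, Gr\"onwall's lemma along segments gives
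\begin{equation}\label{eq:flat}
\varepsilon_x:=\sup_{|y-x|\le2\sqrt d}\frac{|\nabla\psi(y)-\nabla\psi(x)|}{|\nabla\psi(x)|}\longrightarrow0\qquad\text{as }|x|\to\infty .
\end{equation}

Under Assumption~\ref{ass:pot} it is known that $\|\cP_t(z,\cdot)-\mu\|_{TV}\le Ce^{-\omega t}\Gb(z)$, where $\Gb$ is as follows.
\begin{itemize}
\item For the ZZS, $\Gb=\exp(\alpha\psi+\sum_i\phi(v_i\partial_i\psi))$, with $\alpha\in(0,1)$, $\phi(s)=\frac12\operatorname{sign}(s)\log(1+\epsilon|s|)$ and $\epsilon$ small. This is \cite[Theorem 2]{BRZ}, with the prefactor given by the Lyapunov function of \cite[Lemma 11]{BRZ} through \cite[Theorem 5.2]{DMT}.
\item For the BPS, $\Gb=e^{\alpha\psi}$ for some $\alpha\in(0,1]$, by \cite[Theorem 1]{DGM}. The integrability conditions there follow from $|x|+|\nabla\psi|\le C\psi$.
\end{itemize}
In both cases Assumption~\ref{ass:erg} holds with $W=\psi$.

Assumption~\ref{ass:acc} alone would allow approximate rates that vanish wherever $\delta\psi\ge1$. The next condition excludes this. It is checked for the usual choices in Example~\ref{ex:rates}.

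\begin{assumption}\label{ass:rates}
Assumption~\ref{ass:acc} holds with $W=\psi$. Moreover, for all $0\le s\le\delta\le1$ and $q\le p$:
\begin{enumerate}
\item[(a)] for the ZZS, for every $\varepsilon>0$ and all $x$ outside a compact set depending only on $\varepsilon$,
\[
\big(v_i\partial_i\psi(x)-\varepsilon|\nabla\psi(x)|\big)_+\le\lb_i(z,s;\delta,q)\le\big(v_i\partial_i\psi(x)+\varepsilon|\nabla\psi(x)|\big)_++K;
\]
\item[(b)] for the BPS, $|\lb_1(z,s;\delta,q)-\lambda_1(z)|\le K$ and $\lb_2=\lambda_r$.
\end{enumerate}
\end{assumption}

Call $G=e^{\Theta(\psi)}$ an \emph{admissible weight} if $\Theta:[1,\infty)\to[0,\infty)$ is $\mathcal C^1$, nondecreasing and concave, and $\log G$ is Lipschitz on $\R^d$. Powers of $\psi$ are admissible, and so are products of admissible weights. An admissible weight changes by a bounded factor over a bounded distance. We use this fact without further mention.

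The following proposition replaces the conjectured moment bound.

\begin{prop}\label{prop:mom}
Suppose Assumptions~\ref{ass:pot} and~\ref{ass:rates} hold, and let $U$ be admissible. There are $\delta_0,C>0$ such that for every mesh with $\delta_k\le\delta_0$, and all $n$ and $z=(x,v)$,
\[
\E_z[U(\Xb_{t_n})]\le C\Big(1+\frac{U(x)\psi(x)^2}{(1+t_n)^2}\Big).
\]
This holds for the PD schemes of both samplers and for the FD and splitting schemes of the ZZS. It also holds for the two samplers themselves, at all times $t$. Assumption~\ref{ass:rates} is not needed for the splitting scheme or for the samplers themselves.
\end{prop}

\begin{theorem}\label{thm:main}
Consider the PD scheme of order $p\ge1$ for the ZZS or the BPS, under Assumptions~\ref{ass:pot} and~\ref{ass:rates}. Let $G$ be admissible, $\ell\ge2$ and $H=G\psi^{\ell+3+(p+1)\kappa}$. There are $\delta_0,C>0$ such that for every mesh with $\delta:=\sup_k\delta_k\le\delta_0$, and all $n$ and $z$,
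\begin{align}
\|\Pb_{t_n}(z,\cdot)-\cP_{t_n}(z,\cdot)\|_G&\le CH(x)\sum_{k=1}^n\frac{\delta_k^{p+1}}{(1+t_n-t_k)^\ell},\label{eq:main1}\\
\|\Pb_{t_n}(z,\cdot)-\cP_{t_n}(z,\cdot)\|_G&\le C\delta^p\Big(1+\frac{H(x)}{(1+t_n)^2}\Big).\label{eq:main2}
\end{align}
\end{theorem}
\begin{proof}The proposition and the theorem are proved in Section~\ref{sec:pmain}.\end{proof}

\begin{corollary}\label{cor:inv}
In the setting of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
\item[(a)] $\|\Pb_{t_n}(z,\cdot)-\mu\|_{TV}\le C\delta^pH(x)+C_0e^{C_0\psi(x)-\omega t_n}$. Thus accuracy $\varepsilon$ is reached in $O(\varepsilon^{-1/p}\log(1/\varepsilon))$ steps.
\item[(b)] If $\delta_k\to0$, then $\|\Pb_{t_n}(z,\cdot)-\mu\|_G\to0$.
\item[(c)] For every sufficiently small constant step $\delta$, the scheme has a unique invariant probability measure $\mu_\delta$. It converges to $\mu_\delta$ in total variation from every $z$, and $\|\mu_\delta-\mu\|_G\le C\delta^p$.
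\end{enumerate}
\end{corollary}
\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

\subsection{Error bounds for the fully discrete and splitting schemes}
For the ZZS these two schemes take countably many values, so they cannot approach $\mu$ in total variation. We use regular test functions instead.

\begin{theorem}\label{thm:discrete}
Consider the ZZS under Assumption~\ref{ass:pot}. Let $r=1$ for the FD scheme, with Assumption~\ref{ass:rates} for $p=1$, and let $r=2$ for the splitting scheme. Suppose $\|\lambda_i\|_{r,\psi^\kappa}<\infty$ for all $i$. For every admissible $G$ there are $\delta_0,b,C>0$ such that for every mesh with $\delta:=\sup_k\delta_k\le\delta_0$, and all $f$, $n$ and $z$,
\[
\big|\E_z[f(\Zb_{t_n})]-\cP_{t_n}f(z)\big|\le C\|f\|_{r,G}\,\delta^r\Big(1+\frac{G(x)\psi(x)^b}{(1+t_n)^2}\Big).
\]
In particular, $\limsup_n|\E_z[f(\Zb_{t_n})]-\mu(f)|\le C\|f\|_{r,G}\,\delta^r$.
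\end{theorem}
\begin{proof}See Section~\ref{sec:pdiscrete}.\end{proof}

\subsection{Failure of the conjectured moment bounds}

\begin{theorem}\label{thm:false}
Let $\delta\in(0,1]$, and let $\Gamma:\R^d\to\R$ be measurable.
\begin{enumerate}
\item[(a)] Take $\psi(x)=1+|x|^2/2$, constant step $\delta$, $p=1$ and frozen rates. Suppose $\Gamma(x)/(|x|\log|x|)\to\infty$ as $|x|\to\infty$. Then $\E_z[e^{\Gamma(\Xb_{t_n})}]\to\infty$ for all $z$ in a nonempty open set, in each of these cases:
\begin{enumerate}
\item[(i)] the PD scheme for the ZZS with bounded excess rates and $d\ge2$;
\item[(ii)] the FD scheme for the ZZS with bounded excess rates, if $d\ge4$, or if $d\ge2$ and $\inf\gamma_2>0$;
\item[(iii)] the PD scheme for the BPS, with any $\lambda_r>0$.
\end{enumerate}
\item[(b)] Take the ZZS with $d=1$, any $\psi$, approximate rates bounded below by $\gamma_0>0$, and steps $\delta,\delta/2,\delta,\delta/2,\dots$. Suppose $\Gamma(x)/x\to\infty$ as $x\to+\infty$. Then for the FD scheme, and for the PD scheme of any order, there is $v$ such that $\E_{(x,v)}[e^{\Gamma(\Xb_{t_{2n}})}]\to\infty$ for all $x$.
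\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:pfalse}.\end{proof}

\begin{note}
Taking $\Gamma=\alpha\psi$ with any $\alpha>0$ disproves \cite[Conjecture 5.15]{BBD}, for canonical rates as well as for the smooth rates used there. For the BPS, \cite[Example 5.17]{BBD} uses the Lyapunov function $e^{\psi/2}(\lambda_r+\lambda_1(x,-v))^{-1/2}$ of \cite{DBD}. This dominates $e^\Gamma$ with $\Gamma=\frac12\psi-\frac12\log(\lambda_r+|x|)$, so that conjecture fails too. These Lyapunov functions have bounded expectation under the PDMP. Hence the weak error itself is unbounded for such test functions, and a restriction on the weights is unavoidable.
\end{note}

\section{Examples}\label{sec:ex}

\begin{example}[Rates of order $p$]\label{ex:rates}
Consider the ZZS with constant excess rates. Suppose $\psi\in\mathcal C^{p+1}$ and that its derivatives up to order $p+1$ are bounded by $C\psi^\kappa$. For $p=1$ this follows from \eqref{eq:growth}.

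Let $I_q$ be the polynomial of degree less than $q$ that interpolates $s\mapsto v_i\partial_i\psi(x+sv)$ at the points $j\delta/q$, $0\le j<q$. Set $\lb_i(z,s;\delta,q)=(I_q(s))_++\gamma_i$. For $q=1$ these are the frozen rates. The interpolation error is at most $C\delta^q\psi^\kappa$, and $(\cdot)_+$ is $1$-Lipschitz, so Assumption~\ref{ass:acc} holds.

Interpolation reproduces constants, and its Lebesgue constant does not depend on $\delta$. Hence $|I_q(s)-v_i\partial_i\psi(x)|\le C\varepsilon_x|\nabla\psi(x)|$, which gives Assumption~\ref{ass:rates}(a). For the BPS, interpolate $\langle v,\nabla\psi(x+sv)\rangle$ instead. The corresponding difference is at most $CL$, which gives Assumption~\ref{ass:rates}(b).
\end{example}

\begin{example}[Regularity of the rates]
Canonical rates satisfy $\|\lambda_i\|_{1,\psi}<\infty$. Since $|x|\le C\psi$, Theorem~\ref{thm:discrete} with $G=\psi$ shows that the FD scheme with frozen canonical rates has Wasserstein-$1$ error $O(\delta)$ at all times, under Assumption~\ref{ass:pot} alone.

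The rates $\lambda_i=\log(1+e^{v_i\partial_i\psi})$ satisfy the hypothesis for $r=2$ whenever $\nabla^3\psi$ is bounded by a power of $\psi$. For canonical rates we obtain second order for the PD scheme, but we do not prove it for the splitting scheme.
\end{example}

\begin{example}[Optimality]
If the Hessian is bounded, then $e^{a\sqrt\psi}$ is admissible for every $a>0$. For a Gaussian target, Theorem~\ref{thm:main} therefore covers all test functions bounded by some $e^{a|x|}$, with $\delta_0$ depending on $a$. By Theorem~\ref{thm:false}(b), it cannot be extended to any superlinear exponent.

The order is sharp as well. For the ZZS take $\lb_i=\lambda_i\circ\varphi_s+\delta^q$ and $\delta=1/n$. At time $1$, the masses that the scheme and the PDMP give to the point $\varphi_1(z)$ are the probabilities of no event. Their ratio is $e^{-d\delta^p}$, so the total variation error is at least $c\delta^p$.
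\end{example}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:pgeneral}

The first lemma trades exponential decay in time for a polynomial dependence on $W$.

\begin{lemma}\label{lem:decay}
Under Assumptions~\ref{ass:erg} and~\ref{ass:weight}, $\mu(G^2)<\infty$ and, for each $\ell>0$,
\[
\|\cP_t(z,\cdot)-\mu\|_G\le C(1+t)^{-\ell}G(z)W(z)^{\ell+1}.
\]
\end{lemma}
\begin{proof}
For fixed $z$ and any $A$ we have $\mu(G^2\wedge A)=\lim_t\cP_t(G^2\wedge A)(z)\le CG(z)^2W(z)^2$. Hence $\mu(G^2)<\infty$.

Let $\nu=\cP_t(z,\cdot)-\mu$. If $\omega t\ge2C_0W(z)$, then $\|\nu\|_{TV}\le C_0e^{-\omega t/2}$. Otherwise $1+t\le CW(z)$ and $\|\nu\|_{TV}\le2$. In both cases $\|\nu\|_{TV}\le C(W(z)/(1+t))^{2\ell}$. By the Cauchy--Schwarz inequality,
\[
|\nu|(G)\le\|\nu\|_{TV}^{1/2}\big(\cP_tG^2(z)+\mu(G^2)\big)^{1/2}\le C(1+t)^{-\ell}G(z)W(z)^{\ell+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
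Under Assumptions~\ref{ass:acc} and~\ref{ass:weight}, let $U=GW^k$. For $0\le q\le p$ and $t\le\delta\le1$,
\[
\|\cK^q_t(z,\cdot)-\cP_t(z,\cdot)\|_U\le C\delta^{q+1}U(z)W(z)^{(q+1)\kappa}.
\]
\end{lemma}
\begin{proof}
We use induction on $q$, with the convention $\lb_i=0$ for $q=0$. Let $\pi$ and $\bar\pi$ be the laws of the time and type of the first event in $[0,t]$, for the PDMP and for $\cK^q_t$. The value $\varnothing$ stands for no event. Construct both by thinning the same Poisson random measure. They agree unless a point falls between the two intensities, so
\[
\|\pi-\bar\pi\|_{TV}\le2\sum_i\int_0^t|\lb_i(z,s;\delta,q)-\lambda_i(\varphi_s(z))|\,\dd s\le C\delta^{q+1}W(z)^\kappa .
\]
For $|f|\le U$ we have $\cP_tf(z)=\pi(F)$ and $\cK^q_tf(z)=\bar\pi(\bar F)$, where $F(\varnothing)=\bar F(\varnothing)=f(\varphi_t(z))$ and
\[
F(s,i)=Q_i\cP_{t-s}f(\varphi_s(z)),\qquad\bar F(s,i)=Q_i\cK^{q-1}_{t-s}f(\varphi_s(z)).
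\]
By Assumption~\ref{ass:weight}, $|F|\le CU(z)$. Hence $|\pi(F)-\bar\pi(F)|\le C\delta^{q+1}U(z)W(z)^\kappa$. This settles $q=0$, since then $\bar\pi$ charges only $\varnothing$.

For $q\ge1$, the inductive hypothesis and Assumption~\ref{ass:weight} give $|F-\bar F|\le C\delta^qU(z)W(z)^{q\kappa}$. This difference vanishes at $\varnothing$, and the complement of $\varnothing$ has $\bar\pi$-probability at most $C\delta W(z)^\kappa$. Adding the two contributions gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $|f|\le G$ and $u_t=\cP_tf-\mu(f)$, and let $\cK_\delta$ denote one step of the scheme. By Lemma~\ref{lem:local}, each $GW^k$ is integrable along the scheme. We may therefore write
\begin{equation}\label{eq:telescope}
\E_z[f(\Zb_{t_n})]-\cP_{t_n}f(z)=\sum_{k=1}^n\E_z\big[(\cK_{\delta_k}-\cP_{\delta_k})u_{t_n-t_k}(\Zb_{t_{k-1}})\big].
\end{equation}
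By Lemma~\ref{lem:decay}, $|u_t|\le C(1+t)^{-\ell}GW^{\ell+1}$. Apply Lemma~\ref{lem:local} with $q=p$ and $U=GW^{\ell+1}$ to each term.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}

\subsection{Descent over a unit of time}
We do not look for a function that decreases at every step. We show instead that, far from the origin, the potential decreases over a block of steps of total length about one. For the exact samplers we fix an auxiliary mesh and regard them as schemes with no limit on the number of events.

\begin{lemma}\label{lem:descent}
For each process in Proposition~\ref{prop:mom} there is $c>0$ with the following property. For every $\eta>0$ there are $\delta_0,\rho>0$ such that, if $\delta_k\le\delta_0$ for all $k$, $t_n\in[1,2]$ and $|x|>\rho$, then
\[
Y=\frac{\psi(\Xb_{t_n})-\psi(x)}{|\nabla\psi(x)|}\qquad\text{satisfies}\qquad|Y|\le4\sqrt d,\quad\E_z[Y_+]\le\eta,\quad\E_z[Y]\le-c .
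\]
\end{lemma}

\begin{proof}
Write $T=t_n$, $g=|\nabla\psi(x)|$ and $w=\nabla\psi(x)/g$. We take $|x|$ large, so that $g$ is large and $\varepsilon_x$ is small.

Let $V_t$ be the velocity, updated at the time of each event. For the FD scheme the update is made at time $\tau$. For the splitting scheme, $V_t$ is the pure jump process run during the step. In all cases the positions at the mesh points are joined by a path $X_t$ whose velocity, at any time in a step, is one of the values taken by $V$ in that step. This path stays within distance $2\sqrt d$ of $x$. By \eqref{eq:flat},
\begin{equation}\label{eq:Y}
\Big|Y-\int_0^T\langle\dot X_t,w\rangle\,\dd t\Big|\le2\sqrt d\,\varepsilon_x .
\end{equation}
In particular $|Y|\le4\sqrt d$. It suffices to find $c_1,C>0$, independent of $x$ and of small $\delta_0$, such that
\begin{equation}\label{eq:goal}
\E_z[Y_+]\le C(\delta_0+g^{-1}+\varepsilon_x),\qquad\E_z[Y]\le-c_1+C(\delta_0+g^{-1}+\varepsilon_x).
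\end{equation}
All events below are counted in $[0,T]$. The expected number of events of a given kind is the expected integral of their intensity.

\medskip\noindent\textbf{The ZZS.}
Let $\beta=1/(4d)$, and enlarge $K$ so that $K\ge\sup\gamma_i$. By Assumption~\ref{ass:rates}(a) and \eqref{eq:flat}, for large $|x|$ the intensity $r_i(t)$ of a flip of coordinate $i$ satisfies
\begin{align}
r_i(t)&\le g\,(V_{t-}^iw_i+\beta/2)_++K&&\text{at all times},\label{eq:up}\\
r_i(t)&\ge g\,(V_{t-}^iw_i-\beta/2)_+&&\text{up to the first event of each step}.\label{eq:low}
\end{align}
The same bounds hold when the exact rates are used.

Let $\mathcal I=\{i:|w_i|\ge\beta\}$ and $N(v)=\#\{i\in\mathcal I:v_iw_i>0\}$. If $N(v)=0$, then
\begin{equation}\label{eq:calm}
\langle v,w\rangle\le-\sum_i|w_i|+2\sum_{i\notin\mathcal I}|w_i|\le-1+2d\beta=-\tfrac12 .
\end{equation}
Call an event \emph{good} if it decreases $N(V)$ and \emph{bad} if it increases it. Flips of coordinates outside $\mathcal I$ are neither, and we do not need to control their number. By \eqref{eq:up}, bad events have intensity at most $dK$. Since $0\le N\le d$,
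\[
\E_z[\#\text{bad}]\le2dK,\qquad\E_z[\#\text{good}]\le d+2dK .
\]

Suppose $N(V_{t_{k-1}})>0$. Up to the first event of step $k$, good events have intensity at least $\beta g/2$ by \eqref{eq:low}. The total intensity is at most $3dg$ by \eqref{eq:up}, once $g\ge K$. So step $k$ contains a good event with conditional probability at least
\[
\int_0^{\delta_k}\frac{\beta g}2e^{-3dgs}\,\dd s=\frac\beta{6d}\big(1-e^{-3dg\delta_k}\big)\ge\frac\beta{6d}\,\frac{\delta_k}{\delta_0+g^{-1}},
\]
where we used $1-e^{-y}\ge y/(1+y)$.

Let $B$ be the total length of the steps that start with $N>0$ or contain a bad event. Summing over $k$ gives
\[
\E_z[B]\le\frac{6d}\beta(\delta_0+g^{-1})\,\E_z[\#\text{good}]+\delta_0\,\E_z[\#\text{bad}]\le C(\delta_0+g^{-1}).
\]
In all other steps $N(V_t)=0$ throughout. By \eqref{eq:Y} and \eqref{eq:calm},
\[
Y\le-\tfrac12(T-B)+\sqrt d\,B+2\sqrt d\,\varepsilon_x .
\]
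This proves \eqref{eq:goal} with $c_1=1/2$.

\medskip\noindent\textbf{The BPS.}
Here $\dot X_t=V_t$. Let $\xi_t=\langle V_t,\nabla\psi(x)\rangle$, which is constant between events. Along the path, $|\nabla\psi(X_t)-\nabla\psi(x)|\le2L$. Call a time \emph{active} if fewer than $p$ events have so far occurred in the current step. For the exact sampler all times are active.

At active times refreshments have intensity $\lambda_r$, and the intensity of bounces differs from $(\xi_{t-})_+$ by at most $K'=K+2L$. A bounce reverses the sign of $\langle V,\nabla\psi(X_t)\rangle$, so after it $\xi_t\le-\xi_{t-}+4L$.

Call an event \emph{rare} if it is a refreshment, or a bounce with $\xi_{t-}\le4L$. Rare events have intensity at most $K''=\lambda_r+4L+K'$. Any other event leaves $\xi<0$, so the event after it is rare. The total number $\mathcal N$ of events therefore satisfies
\[
\E_z[\mathcal N]\le1+2\,\E_z[\#\text{rare}]\le1+4K''.
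\]
The inactive time is at most $\delta_0\mathcal N$. At active times $(\xi_{t-})_+$ is at most the bounce intensity plus $K'$, and at all times it is at most $g$. Hence
\begin{equation}\label{eq:plus}
\E_z\int_0^T(\xi_t)_+\,\dd t\le\E_z[\mathcal N]+2K'+g\delta_0\E_z[\mathcal N]\le C(1+g\delta_0).
\end{equation}

Call a refreshment \emph{downhill} if it occurs before time $1/2$ and the new velocity satisfies $\langle v,w\rangle\le-1/2$. Let $\sigma_0=\sigma(v_1\le-1/2)>0$. If $\delta_0(1+4K'')\le1/4$, the expected active time in $[0,1/2]$ is at least $1/4$. The expected number of downhill refreshments is then at least $\lambda_r\sigma_0/4$.

After a downhill refreshment, the conditional probability of no further event up to time $T$ is at least $e^{-2K''}$. So the last event in $[0,T]$ is a downhill refreshment with probability at least $c_0=\lambda_r\sigma_0e^{-2K''}/4$. When this happens, $\int_0^T(\xi_t)_-\,\dd t\ge g/4$. Together with \eqref{eq:Y} and \eqref{eq:plus}, this proves \eqref{eq:goal} with $c_1=c_0/4$.
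\end{proof}

\subsection{Moment bounds and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Write $U=e^{\Theta(\psi)}$. For $j=0,1,2$ let
\[
U_j=U\psi^j,\qquad\theta_j=\big(\Theta'(\psi)+j/\psi\big)|\nabla\psi| .
\]
The $\theta_j$ are bounded by some constant $a$. Put $M=4\sqrt d$, and apply Lemma~\ref{lem:descent} with $\eta=ce^{-2aM}/2$. Enlarge $\rho$ so that $|\nabla\psi|\ge1$ outside $\mathcal B=\{|x|\le\rho\}$.

\textbf{Step (i): drift.}
Let $x\notin\mathcal B$ and $t_n\in[1,2]$. By concavity of $\Theta+j\log$, we have $U_j(\Xb_{t_n})\le U_j(x)e^{\theta_j(x)Y}$. For $|y|\le M$ and $0\le\theta\le a$,
\[
e^{\theta y}-1\le\theta\big(e^{aM}y_+-e^{-aM}y_-\big).
\]
Also $\E_z[Y_+]\le\eta$ and $\E_z[Y_-]\ge c$. Let $c'=ce^{-aM}/2$. Since $\theta_j(x)\ge j/\psi(x)$,
\begin{equation}\label{eq:drift}
\E_z[U_j(\Xb_{t_n})]\le U_j(x)\big(1-c'\theta_j(x)\big)\le U_j(x)-c'j\,U_j(x)/\psi(x).
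\end{equation}

\textbf{Step (ii): excursions.}
Group the steps into consecutive blocks, closing each block as soon as its length reaches $1$. Each block has length in $[1,2]$. Let $x_0=x,x_1,\dots$ be the positions at the block boundaries. A tail of a mesh is again a mesh, so \eqref{eq:drift} applies to every block. Define
\[
a_j(i)=\E_z\big[U_j(x_i)\,;\ x_0,\dots,x_i\notin\mathcal B\big].
\]
By \eqref{eq:drift}, each $a_j$ is nonincreasing, and $c'a_{j-1}(i)\le a_j(i)-a_j(i+1)$ for $j=1,2$. Summing these inequalities gives
\[
c'(i+1)a_1(i)\le a_2(0),\qquad c'(i+1)a_0(2i)\le a_1(i).
\]
Therefore
\begin{equation}\label{eq:exc}
a_0(i)\le CU_2(x)(i+1)^{-2}.
\end{equation}
The same bound holds from any block boundary.

\textbf{Step (iii): last visit to $\mathcal B$.}
Decompose according to the last $l\le i$ with $x_l\in\mathcal B$, if there is one. If $l<i$, then $|x_{l+1}|\le\rho+2\sqrt d$, and we apply \eqref{eq:exc} from boundary $l+1$. This gives
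\[
\E_z[U(x_i)]\le\frac{CU_2(x)}{(i+1)^2}+\sum_{l<i}\frac C{(i-l)^2}+\sup_{\mathcal B}U\le C\Big(1+\frac{U_2(x)}{(i+1)^2}\Big).
\]
At a time $t$ between boundaries $i$ and $i+1$, the value of $U$ is at most $CU(x_i)$, and $1+t\le3(i+1)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:mom}, applied to the exact sampler with $U=G^2$, gives the first part of Assumption~\ref{ass:weight}. The second part holds because the speed is bounded and jumps do not move the position. So Theorem~\ref{thm:general} applies. By Proposition~\ref{prop:mom} with $U=G\psi^b$, the $k$-th expectation there is at most $C(1+H(x)(1+t_{k-1})^{-2})$. This gives \eqref{eq:main1}, and \eqref{eq:main2} follows by \eqref{eq:sums}.
\end{proof}

\section{Proof of Theorem~\ref{thm:discrete}}\label{sec:pdiscrete}

We need the decay of finite differences of the semigroup. The proof is in Appendix~\ref{app:diff}.

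\begin{lemma}\label{lem:diff}
Consider the ZZS under Assumption~\ref{ass:pot}, with $\|\lambda_i\|_{r,\psi^\kappa}<\infty$ for $r=1$ or $r=2$. There is $b_r$ such that for every admissible $G$,
\[
\|\cP_tf-\mu(f)\|_{r,G\psi^{b_r}}\le C(1+t)^{-2}\|f\|_{r,G}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $\cK_\delta$ be one step of the scheme. We show that if $U$ is admissible, $\|u\|_{r,U}\le1$ and $\delta\le1/(4\sqrt d)$, then
\begin{equation}\label{eq:localr}
|(\cK_\delta-\cP_\delta)u|\le C\delta^{r+1}U\psi^{(r+1)\kappa}.
\end{equation}
The error bound then follows from \eqref{eq:telescope}, Lemma~\ref{lem:diff}, Proposition~\ref{prop:mom} and \eqref{eq:sums}. The last assertion of the theorem follows from Lemma~\ref{lem:decay}.

\textbf{The FD scheme.}
Run one step of the FD scheme and one step of the first order PD scheme with the same $(\tau,I)$. The outputs coincide unless there is an event, which has probability at most $C\delta\psi^\kappa$. In that case the velocities agree and the positions differ by at most $2\delta$. Thus $|(\cK_\delta-\cK^1_\delta)u|\le C\delta^2U\psi^\kappa$, and Lemma~\ref{lem:local} gives \eqref{eq:localr}.

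\textbf{The splitting scheme.}
For $s\le1$, the operators $\cT_s$, $\cP_s$ and $e^{sJ}$ preserve a bound by an admissible weight, up to a constant. The operator $J$ multiplies such a bound by $C\psi^\kappa$. Iterate the identity $\cP_\delta=\cT_\delta+\int_0^\delta\cT_sJ\cP_{\delta-s}\,\dd s$, and use Taylor's formula for $e^{\delta J}$. Up to errors bounded by $C\delta^3U\psi^{3\kappa}$, we obtain
\begin{align*}
\cP_\delta u&=\cT_\delta u+\int_0^\delta F_1(s)\,\dd s+\iint_{0<s<s'<\delta}F_2(s,s')\,\dd s\,\dd s',\\
\cK_\delta u&=\cT_\delta u+\delta F_1(\delta/2)+\tfrac12\delta^2F_2(\delta/2,\delta/2),
\end{align*}
where $F_1(s)=\cT_sJ\cT_{\delta-s}u$ and $F_2(s,s')=\cT_sJ\cT_{s'-s}J\cT_{\delta-s'}u$. Stopping after two jumps changes $\cK_\delta u$ by an error of the same size.

Explicitly,
\[
F_1(s)=\sum_i\lambda_i(x+sv,v)\big[u(x+sv+(\delta-s)R_iv,R_iv)-u(x+\delta v,v)\big].
\]
The product rule for differences gives $|F_1(\frac\delta2+s)+F_1(\frac\delta2-s)-2F_1(\frac\delta2)|\le Cs^2U\psi^\kappa$. Integrating over $s\in[0,\delta/2]$ bounds the difference of the $F_1$ terms by $C\delta^3U\psi^\kappa$.

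Next, $F_2(s,s')$ is a finite signed sum of products of two rates and one value of $u$. These are evaluated at fixed velocities and at positions within $\sqrt d\,\delta$ of $x$. Hence $|F_2(s,s')-F_2(\frac\delta2,\frac\delta2)|\le C\delta U\psi^{2\kappa}$. This proves \eqref{eq:localr}.
\end{proof}

\section{Proof of Theorem~\ref{thm:false}}\label{sec:pfalse}

In this section constants may depend on $\delta$ and $z$.

\begin{proof}[Proof of (a)]
Start with $x_1>0$ and $v_1>1/2$. In each step we prescribe a kind of event that keeps $v_1>1/2$ and whose frozen rate is at least some fixed $\rho>0$. We require that in step $k$ the event is of this kind and occurs before time $s_k=\delta/(32k^2)$.

The total rate in step $k$ is at most $Ck$, because $|\Xb_{t_{k-1}}|\le Ck$. So the requirement has conditional probability at least $\rho s_ke^{-Cks_k}\ge c/k^2$. If it is met in the first $n$ steps, the first coordinate of $\Xb_{t_n}$ is at least $n\delta/2$. Therefore
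\[
\E_z[e^{\Gamma(\Xb_{t_n})}]\ge c^n(n!)^{-2}\exp\Big(\inf_{|y|\ge n\delta/2}\Gamma(y)\Big)\longrightarrow\infty .
\]
It remains to prescribe the events. For the ZZS write $y_j=x_jv_j$, so that $\lambda_j\ge(y_j)_+$.

(i) Start with $y_2\in(\delta/4,3\delta/4)$, and flip coordinate $2$ in every step. A flip at time $\tau$ sends $y_2$ to $\delta-y_2-2\tau$ at the end of the step. So $|y_2-\delta/2|$ grows by at most $2s_k$ in step $k$. Since $\sum_k2s_k<\delta/8$, we have $y_2\ge\delta/8$ at all mesh points.

(ii) If $\inf\gamma_2>0$, flip coordinate $2$ in every step. Otherwise let $d\ge4$. A step sends $y_j$ to $-y_j-\delta$ if coordinate $j$ is flipped, and to $y_j+\delta$ if it is not. From $y\in(0,\delta)$, one step with a flip and two without give
\[
y\mapsto-y-\delta\mapsto-y\mapsto\delta-y\in(0,\delta).
\]
Start with $y_2\in(0,\delta)$, $y_3\in(-\delta,0)$ and $y_4\in(-2\delta,-\delta)$, and flip coordinates $2,3,4,2,3,4,\dots$ in turn. At the start of each step, the prescribed coordinate has $y_j$ equal to one of at most six fixed positive numbers.

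(iii) In every step prescribe a refreshment whose new velocity has $v_1>1/2$. Such events have rate $\lambda_r\sigma(v_1>1/2)>0$.
\end{proof}

\begin{proof}[Proof of (b)]
For the PD scheme, start with $v=(-1)^p$ and require $p$ flips within the first $\delta/16$ of every step. In each step this has conditional probability at least $(1-e^{-\gamma_0\delta/(16p)})^p$. In a long step the velocity is $+1$ after these flips, so the position gains at least $7\delta/8$. In a short step it loses at most $\delta/2$. After both steps the velocity is again $(-1)^p$.

For the FD scheme, start with $v=1$ and require a flip in every step. The position gains $\delta/2$ every two steps.

In both cases $\Xb_{t_{2n}}\ge x+3n\delta/8$ with probability at least $c^n$, and the claim follows.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{cor:inv}}\label{app:cor}

Part (a) follows from \eqref{eq:main2} and Assumption~\ref{ass:erg}. For (b), split the sum in \eqref{eq:main1} at a fixed index $k_0$. The first part tends to $0$, and by \eqref{eq:sums} the second is at most $C\sup_{k>k_0}\delta_k^p$. Let $k_0\to\infty$ and use Lemma~\ref{lem:decay}.

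For (c), let $\cK$ be one step of the scheme. By \eqref{eq:main2} and Lemma~\ref{lem:decay},
\begin{equation}\label{eq:asym}
\|\cK^n(z,\cdot)-\mu\|_G\le C\big(\delta^p+H(x)(1+t_n)^{-2}\big),
\end{equation}
where $\cK^n$ now denotes the $n$-th iterate. Define
\[
a_n(A)=\sup_{\psi(x),\psi(x')\le A}\|\cK^n(z,\cdot)-\cK^n(z',\cdot)\|_{TV},\qquad a=\sup_A\lim_na_n(A).
\]
The limit exists because $a_n(A)$ is nonincreasing in $n$. By \eqref{eq:asym}, $a\le2C\delta^p<2$ for small $\delta$. By Proposition~\ref{prop:mom}, $\sup_j\cK^j\psi\le C_A$ on $\{\psi\le A\}$.

Let $z,z'$ lie in this set. The positive and negative parts of $\cK^j(z,\cdot)-\cK^j(z',\cdot)$ have equal mass, at most $a_j(A)/2$. Each gives mass at most $C_A/A'$ to $\{\psi>A'\}$. Coupling these two parts gives
\[
a_{j+n}(A)\le\tfrac12a_j(A)\,a_n(A')+4C_A/A'.
\]
Let $n$, then $A'$, then $j$ tend to infinity. We obtain $a\le a^2/2$, and hence $a=0$.

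For $A'\ge A\ge\psi(x)$ and all $j$,
\[
\|\cK^{n+j}(z,\cdot)-\cK^n(z,\cdot)\|_{TV}\le a_n(A')+2C_A/A'.
\]
So $\cK^n(z,\cdot)$ is Cauchy in total variation. Its limit $\mu_\delta$ is invariant and does not depend on $z$, since $a=0$. It is therefore the only invariant probability measure. Letting $n\to\infty$ in \eqref{eq:asym}, tested against bounded $f$ with $|f|\le G$, gives $\|\mu_\delta-\mu\|_G\le C\delta^p$. \qed

\section{Proof of Lemma~\ref{lem:diff}}\label{app:diff}

Let $\|f\|_{r,G}\le1$, $u_t=\cP_tf-\mu(f)$ and $|h|\le1$. As in the proof of Theorem~\ref{thm:main}, Assumption~\ref{ass:weight} holds for every admissible weight. So all such weights are $\mu$-integrable, and Lemma~\ref{lem:decay} gives $|u_t|\le C(1+t)^{-2}G\psi^3$.

The function $u_t(x+h,v)$ evolves under the semigroup of the process with rates $\lambda_i(x+h,v)$. Up to time $t$, both this process and the ZZS stay in a ball on which all rates are bounded. The variation of constants formula for a bounded perturbation therefore gives
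\begin{equation}\label{eq:duhamel}
D_hu_t=\cP_tD_hf+\int_0^t\cP_{t-s}\zeta_s\,\dd s,
\end{equation}
where
\[
\zeta_s(x,v)=\sum_iD_h\lambda_i(x,v)\big[u_s(x+h,R_iv)-u_s(x+h,v)\big].
\]

\textbf{The case $r=1$.}
We have $|D_hf|\le|h|G$ and $|\zeta_s|\le C|h|(1+s)^{-2}G\psi^{3+\kappa}$. Subtract from \eqref{eq:duhamel} its integral against $\mu$, and use the invariance of $\mu$ and Lemma~\ref{lem:decay}. This gives
\begin{align*}
|D_hu_t-\mu(D_hu_t)|&\le C|h|G\psi^{6+\kappa}\Big(\frac1{(1+t)^2}+\int_0^t\frac{\dd s}{(1+t-s)^2(1+s)^2}\Big)\\
&\le\frac{C|h|G\psi^{6+\kappa}}{(1+t)^2}.
\end{align*}
To bound the mean, move the difference onto the density. We have
\[
|e^{-\psi(x-h)}-e^{-\psi(x)}|\le C|h|\int_0^1(\psi e^{-\psi})(x-sh)\,\dd s .
\]
A change of variables then yields
\[
|\mu(D_hu_t)|\le C\sum_v\int|u_t(x,v)|\,|e^{-\psi(x-h)}-e^{-\psi(x)}|\,\dd x\le\frac{C|h|\,\mu(G\psi^4)}{(1+t)^2}.
\]
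This proves the case $r=1$, with $b_1=6+\kappa$.

\textbf{The case $r=2$.}
Now $\|D_hf\|_{1,G}\le|h|$. By the product rule and the case $r=1$,
\[
\|\zeta_s\|_{1,G\psi^{b_1+\kappa}}\le C|h|(1+s)^{-2}.
\]
Apply $D_{h'}$ to \eqref{eq:duhamel}. Since $D_{h'}$ annihilates constants, we may use the case $r=1$ for the functions $D_hf$ and $\zeta_s$. The same convolution estimate gives
\[
|D_{h'}D_hu_t|\le C|h||h'|(1+t)^{-2}G\psi^{2b_1+\kappa}.
\]
This proves the lemma with $b_2=2b_1+\kappa$. \qed

\begin{thebibliography}{99}
\bibitem{BBD} A. Bertazzi, J. Bierkens and P. Dobson. Approximations of Piecewise Deterministic Markov Processes and their convergence properties. \emph{Stochastic Process. Appl.} 154 (2022). arXiv:2109.11827.
\bibitem{BDM} A. Bertazzi, P. Dobson and P. Monmarch\'e. Piecewise deterministic sampling with splitting schemes. \emph{J. Mach. Learn. Res.} 26 (2025). arXiv:2301.02537.
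\bibitem{ZZ} J. Bierkens, P. Fearnhead and G. O. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. \emph{Ann. Statist.} 47 (2019).
\bibitem{BRZ} J. Bierkens, G. O. Roberts and P.-A. Zitt. Ergodicity of the zigzag process. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1712.09875.
\bibitem{BPS} A. Bouchard-C\^ot\'e, S. J. Vollmer and A. Doucet. The bouncy particle sampler: a nonreversible rejection-free Markov chain Monte Carlo method. \emph{J. Amer. Statist. Assoc.} 113 (2018).
\bibitem{CDO} D. Crisan, P. Dobson and M. Ottobre. Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups. \emph{Trans. Amer. Math. Soc.} 374 (2021).
\bibitem{Davis} M. H. A. Davis. \emph{Markov Models and Optimization}. Chapman \& Hall, 1993.
\bibitem{DBD} G. Deligiannidis, A. Bouchard-C\^ot\'e and A. Doucet. Exponential ergodicity of the bouncy particle sampler. \emph{Ann. Statist.} 47 (2019).
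\bibitem{Der} Y. Derriennic. Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires. \emph{Ann. Inst. H. Poincar\'e B} 12 (1976).
\bibitem{DFMS} R. Douc, G. Fort, E. Moulines and P. Soulier. Practical drift conditions for subgeometric rates of convergence. \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{DMT} D. Down, S. P. Meyn and R. L. Tweedie. Exponential and uniform ergodicity of Markov processes. \emph{Ann. Probab.} 23 (1995).
\bibitem{DGM} A. Durmus, A. Guillin and P. Monmarch\'e. Geometric ergodicity of the bouncy particle sampler. \emph{Ann. Appl. Probab.} 30 (2020). arXiv:1807.05401.
\bibitem{PR} R. Pemantle and J. S. Rosenthal. Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. \emph{Stochastic Process. Appl.} 82 (1999).
\bibitem{RS} D. Rudolf and N. Schweizer. Perturbation theory for Markov chains via Wasserstein distance. \emph{Bernoulli} 24 (2018).
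\bibitem{SS} K. Schuh and I. Souttar. Conditions for uniform in time convergence: applications to averaging, numerical discretisations and mean-field systems. arXiv:2412.05239.
\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990).
\end{thebibliography}

\end{document}
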